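\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\subjclass[2020]{14M15, 16S32, 13N10}
\keywords{Schubert varieties, differential operators, $\cD$-simplicity,
direct summands, torus actions of complexity one.}

\title{Differential operators on Schubert varieties}
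\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we bound from below the degrees of differential operators
on varieties with a torus action of complexity one. We apply the bound
to show that complex Schubert varieties need not be $\cD$-simple, and
that their rings of differential operators need not be Noetherian or
finitely generated. All three properties fail for almost all Schubert
varieties of the classical groups of large rank. In type $A$ we also
determine which points of complexity one are $\cD$-simple.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study differential operators near the singular points
of complex Schubert varieties. We will show that a Schubert variety
need not be $\cD$-simple, and that the ring of differential operators
on an affine open subset need not be Noetherian or finitely generated.
At the points of complexity one in type $A$ we will give a numerical
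criterion for $\cD$-simplicity.

\subsection{}
Let $R$ be a commutative $\bC$-algebra and let $\cD(R)$ be its ring of
differential operators in the sense of Grothendieck. One calls $R$
{\it $\cD$-simple} if it is a simple $\cD(R)$-module. Levasseur and
Stafford asked which rings have this property
\cite[Question 0.13.3]{LS1}.

The answer is positive for many singularities which come from Lie
theory. These include toric varieties \cite{Mu}, determinantal
varieties \cite{LS1}, the basic affine space \cite{BBP,LS2} and the
cones over flag varieties \cite{LS2}. See \cite{Hsu} for recent work
on Braverman--Kazhdan spaces. In the other direction, the cone over a
smooth plane cubic is not $\cD$-simple, and its ring of operators is
neither Noetherian nor finitely generated \cite{BGG}. Hsiao \cite{Hs}
asked whether Gorenstein rational singularities are $\cD$-simple, and
Mallory \cite{Ma} showed that the cone over a smooth cubic surface is
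not.

Determinantal varieties are open subsets of Schubert varieties, so one
may ask whether the results of \cite{LS1} hold for all Schubert
varieties. These are normal and have rational singularities
\cite{RR,R}. In every positive characteristic they are strongly
$F$-regular \cite{LRT} and hence $\cD$-simple \cite[Theorem 2.2]{Sm}.
As far as we know, the question has remained open in characteristic
zero. Our first objective is to answer it in the negative. Our second
objective is to locate the failure exactly among the points of
complexity one in type $A$.

We now fix some definitions and state the results.

\subsection{Differential operators}\label{S:facts}
Let $R$ be a finitely generated domain over $\bC$. We will use the
following standard facts; see Chapter 15 in \cite{MR}. The ring
$\cD(R)$ is a domain, and the operators of order at most $d$ form a
finitely generated $R$-module. If $\cO$ is a localization of $R$, then
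$\cD(\cO)=\cO\cdot\cD(R)=\cD(R)\cdot\cO$ is the corresponding Ore
localization, compatibly with the order filtration. For two such
domains, $\cD(R\otimes R')=\cD(R)\otimes\cD(R')$.

Smooth domains are $\cD$-simple, and $\cD$-simplicity passes to
localizations. We call $R$ a {\it direct summand} of an overring $S$
if the inclusion splits as a map of $R$-modules. A direct summand of a
$\cD$-simple ring is $\cD$-simple \cite[Proposition 3.1]{Sm}. We say
that a variety $X$ is {\it $\cD$-simple at $x$} if the local ring
$\cO_{X,x}$ is $\cD$-simple.

\subsection{Schubert varieties}\label{S:slices}
Let $B$ and $B^-$ be the groups of upper and lower triangular matrices
in $\GL_n$, and let $T=B\cap B^-$. We identify $w\in S_n$ with the
matrix whose nonzero entries are $1$'s in the positions $(w(j),j)$.
The Schubert variety $X_w$ is the closure of $BwB/B$ in $\GL_n/B$.
Each of its points is $B$-conjugate to a point $v=vB$ with $v\le w$.
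We set
\[
Y_{v,w}=X_w\cap B^-vB/B.
\]
By \cite[Lemma A.4]{KL}, the point $v$ has a neighborhood in $X_w$
isomorphic to $Y_{v,w}\times\bA^{\ell(v)}$. Thus $Y_{v,w}$ is a normal
irreducible affine $T$-variety. The codimension of a general $T$-orbit
in $Y_{v,w}$ is called the {\it complexity} of $X_w$ at $v$. It is
computed combinatorially in \cite{DEP}.

\subsection{Trinomial hypersurfaces}
For positive integers $p_0,p_1,p_\infty$, let $H(p_0,p_1,p_\infty)$ be
the affine hypersurface
\begin{equation}\label{eq:tri}
X_0-X_1-X_\infty=0,\qquad\text{where } X_z=x_{z,1}x_{z,2}\cdots x_{z,p_z}.
\end{equation}
Our first result is that all of these with $p_1=2$ are Schubert
singularities.

\begin{thmA}\label{TA}
Let $p,q\ge2$ and $n=2p+2q-3$. Then there is a $w\in S_n$ such that
$X_w$ has an open subset isomorphic to $W\times H(p,2,q)$, where $W$
is the product of a torus and an affine space. For $p=q=4$ we may take
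\begin{equation}\label{eq:w}
w=(8,9,1,10,2,11,7,3,12,4,13,5,6)\in S_{13}
\end{equation}
in one-line notation.
\end{thmA}

The proof is given in Section \ref{S:schubert}. The next theorem is
our main result.

\begin{thmA}\label{TB}
Let $X=X_w$ with $w$ as in \eqref{eq:w}. There is a point $x\in X$,
with local ring $\cO$, such that the following statements hold.
\begin{enumerate}[(i)]
\item The ring $\cO$ is not $\cD$-simple. In particular it is not a
direct summand of a regular domain essentially of finite type over
$\bC$.
\item Some nonzero $f\in\cO$ satisfies no Bernstein--Sato equation
$Q(s)f^{s+1}=b(s)f^s$ with $Q(s)\in\cD(\cO)[s]$ and
$0\ne b(s)\in\bC[s]$.
\item For every affine open neighborhood $V$ of $x$, the algebra
$\cD(\bC[V])$ is not finitely generated, and it is neither left nor
right Noetherian.
\end{enumerate}
The same holds if $X$ is the matrix Schubert variety, that is, the
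closure of $BwB$ in the space of $13\times13$ matrices.
\end{thmA}

The proof is also given in Section \ref{S:schubert}. Part (ii) should
be compared with \cite{AHN}, where Bernstein--Sato equations are shown
to exist on direct summands of polynomial rings. We do not claim that
$13$ is the smallest possible size.

\subsection{}
At a point of complexity zero $Y_{v,w}$ is toric, so its coordinate
ring is a direct summand of a polynomial ring \cite{Ho}. Suppose that
the complexity is one. Since $Y_{v,w}$ is unirational, its field of
$T$-invariant rational functions has the form $\bC(t)$. For
$z\in\bP^1$, let $p_z$ be the number of prime divisors of $Y_{v,w}$ on
which $t$ takes the constant value $z$. We will see that $p_z\ge1$,
with equality for all but finitely many $z$.

\begin{thmA}\label{TC}
Let $v\le w$ in $S_n$ and suppose that $X_w$ has complexity one at
$v$. Then the following statements are equivalent.
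\begin{enumerate}[(i)]
\item The variety $X_w$ is $\cD$-simple at $v$.
\item The ring $\bC[Y_{v,w}]$ is a direct summand of a polynomial ring.
\item We have $\sum_{z\in\bP^1}(1-1/p_z)<2$.
\end{enumerate}
\end{thmA}

The proof is given in Section \ref{S:proofC}. The implication
(iii)$\Rightarrow$(ii) rests on a theorem of Skowro\'nski and Weyman
\cite{SW} and on the trinomial presentation of Cox rings due to Hausen
and S\"u\ss{} \cite{HS}. Our contribution is the converse. We do not
have a criterion in higher complexity.

\subsection{}
Finally, the behavior in Theorem \ref{TB} is the typical one in large
rank.

\begin{thmA}\label{TD}
Let $G$ be a simple group of type $A_n$, $B_n$, $C_n$ or $D_n$. The
proportion of the Schubert varieties in the flag variety of $G$ which
contain a point satisfying (i) to (iii) of Theorem \ref{TB} is at
least $1-(1-1/13!)^{\lfloor n/13\rfloor}$. In particular it tends to
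$1$ as $n\to\infty$.
\end{thmA}

This is proved in Section \ref{S:other}.

\subsection*{Notation}
Varieties are reduced and defined over $\bC$. We write $\bC[X]$ and
$\bC(X)$ for the regular and the rational functions on $X$. For a
lattice $M$ we set $M_\bC=M\otimes\bC$.

\section{Differential operators in complexity one}\label{S:one}

In this section we regard a homogeneous operator as a family of
ordinary differential operators on $\bP^1$, and we bound its degree by
counting the zeros of its symbol.

\subsection{}\label{S:setup}
Let $Y=\Spec R$ be a normal irreducible affine variety with an
effective action of a torus $T$. Let $M$ be the character lattice of
$T$, so that $R=\bigoplus_{\lambda\in M}R_\lambda$. Throughout this
section we make the following assumptions.
\begin{enumerate}[(a)]
\item We have $R_0=\bC$, and all units of $R$ are constant.
\item We have $\bC(Y)^T=\bC(t)$ with $t$ transcendental.
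\item For each $z\in\bP^1$ the function $\tau_z$ has only simple zeros
on $Y$. Here $\tau_z=t-z$ for $z\in\bC$ and $\tau_\infty=1/t$.
\end{enumerate}
We recall the usual description of such a variety; see \cite{AH}. For
a prime divisor $D$ of $Y$ we write $D|z$ if $\tau_z$ vanishes along
$D$. These divisors are $T$-stable and are called {\it vertical}. The
other $T$-stable prime divisors are called {\it horizontal}. Let $p_z$
be the number of $D$ with $D|z$. Then $p_z\ge1$, since otherwise
$1/\tau_z$ would lie in $R_0$.

We choose nonzero rational functions $e^\lambda$ of weight
$\lambda\in M$ such that $e^\lambda e^\mu=e^{\lambda+\mu}$, and we set
$n_D(\lambda)=\ord_D(e^\lambda)$. For $f\in\bC(t)^\times$,
\begin{equation}\label{eq:ord}
\ord_D(fe^\lambda)=
\begin{cases}
\ord_z f+n_D(\lambda)&\text{if } D|z,\\
n_D(\lambda)&\text{if $D$ is horizontal.}
\end{cases}
\end{equation}
By normality, $fe^\lambda$ lies in $R$ if and only if all these orders
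are nonnegative. The ideal of $D$ is homogeneous, so \eqref{eq:ord}
determines $D$. Hence for a fixed $z$ the linear forms $n_D$ with
$D|z$ are pairwise distinct.

After inverting a suitable homogeneous element, $R$ becomes
$\bigoplus_\lambda\bC[C]e^\lambda$ for a nonempty open subset $C$ of
$\bA^1$. Thus there are finitely many horizontal divisors, and for
$z\in C$ we have $p_z=1$ and $n_D=0$ for the divisor $D|z$. We may
therefore define
\[
\chi(Y)=2-\sum_{z\in\bP^1}\Bigl(1-\frac1{p_z}\Bigr),\qquad
\deg\lambda=\sum_{z\in\bP^1}\frac1{p_z}\sum_{D|z}n_D(\lambda).
\]
Since $\sum_z\ord_zf=0$, every nonzero $h\in R_\lambda$ satisfies
\begin{equation}\label{eq:deg}
\deg\lambda=\sum_{z\in\bP^1}\frac1{p_z}\sum_{D|z}\ord_Dh\ \ge\ 0.
\end{equation}

\subsection{}
The algebra $\cD(R)$ is graded by $M$. On the open subset
$\Spec\bigoplus_\lambda\bC[C]e^\lambda$, a nonzero operator $Q$ of
weight $\mu$ has the form
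\begin{equation}\label{eq:Q}
Q(fe^\lambda)=\bigl(P(\lambda)f\bigr)e^{\lambda+\mu},\qquad
P(\lambda)=\sum_{i=0}^{\nu}a_i(t,\lambda)\,\partial_t^i,
\end{equation}
where $a_i\in\bC[C]\otimes\bC[M_\bC]$ and $a_\nu\ne0$. We call $\nu$
the {\it $t$-order} of $Q$.

Fix $z\in\bP^1$ and put $\tau=\tau_z$ and $\theta=\tau\partial_\tau$.
Expanding the coefficients in Laurent series, we write
\[
P(\lambda)=\sum_{k\gg-\infty}\tau^kP_{z,k}(\theta,\lambda).
\]
Each $P_{z,k}$ is a polynomial of degree at most $\nu$ in $\theta$.

\begin{lemma}\label{L:local}
Let $Q$ be as in \eqref{eq:Q} and let $D|z$. The following statements
are equivalent.
\begin{enumerate}[(i)]
\item If $\ord_D(fe^\lambda)\ge0$, then $\ord_DQ(fe^\lambda)\ge0$.
\item For all integers $k$ and $j$ with $0\le j<-k-n_D(\mu)$, the
polynomial $P_{z,k}$ is divisible by $\theta+n_D(\lambda)-j$.
\end{enumerate}
They hold if $Q\in\cD(R)$.
\end{lemma}

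\begin{proof}
Let $j\ge0$, $\lambda\in M$ and $a=j-n_D(\lambda)$. Then
$\tau^ae^\lambda$ has order $j$ along $D$, and
\[
Q(\tau^ae^\lambda)=\sum_kP_{z,k}(a,\lambda)\,\tau^{a+k}e^{\lambda+\mu}.
\]
By \eqref{eq:ord}, this has nonnegative order if and only if
$P_{z,k}(j-n_D(\lambda),\lambda)=0$ whenever $j+k+n_D(\mu)<0$. Since
$M$ is Zariski dense in $M_\bC$, (i) implies (ii). The converse
follows by expanding $f$ in powers of $\tau$. Finally an element of
$\cD(R)$ preserves the local ring of $Y$ at $D$, so it satisfies (i).
\end{proof}

The lemma is modeled on the description of operators on toric
varieties in \cite{Mu}. Conditions of the same shape define the
generalized Riemann schemes of \cite{O}.

\begin{prop}\label{P:bound}
If $Q\in\cD(R)$ is nonzero, of weight $\mu$ and $t$-order $\nu$, then
\[
\deg\mu\ge-\nu\,\chi(Y).
\]
\end{prop}

\begin{proof}
Let $\kappa_z$ be the least $k$ such that $P_{z,k}$ has degree $\nu$
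in $\theta$. For $D|z$ we set $d_D=-\kappa_z-n_D(\mu)$. The linear
factors of $P_{z,\kappa_z}$ given by Lemma \ref{L:local} are pairwise
distinct, because the forms $n_D$ are distinct. Hence
\begin{equation}\label{eq:count}
\nu\ \ge\ \sum_{D|z}\max(d_D,0)\ \ge\ \sum_{D|z}d_D
\ =\ -p_z\kappa_z-\sum_{D|z}n_D(\mu).
\end{equation}
For general $\lambda\in M_\bC$, the symbol
$a_\nu(t,\lambda)\partial_t^\nu$ is a nonzero rational section of the
$\nu$-th power of the tangent bundle of $\bP^1$. This bundle has
degree $2\nu$. The order of the section at $z$ is at least
$\kappa_z+\nu$, and $\kappa_z+\nu=0$ for all but finitely many $z$.
Together with \eqref{eq:count} this gives
\begin{equation}\label{eq:chain}
2\nu\ \ge\ \sum_z(\kappa_z+\nu)\ \ge\
\nu\sum_z\Bigl(1-\frac1{p_z}\Bigr)-\deg\mu.
\end{equation}
This proves the proposition.
\end{proof}

\begin{cor}\label{C:ideal}
Suppose $\chi(Y)\le0$. Then $R_+=\bigoplus_{\deg\lambda>0}R_\lambda$
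is a nonzero proper ideal of $R$ which is stable under $\cD(R)$.
\end{cor}

\begin{proof}
By Proposition \ref{P:bound} no operator lowers the degree. The ideal
of a vertical divisor contains a nonzero homogeneous element, and this
element has positive degree by \eqref{eq:deg}.
\end{proof}

\section{Trinomial hypersurfaces}\label{S:tri}

Throughout this section $H=H(p_0,p_1,p_\infty)$ and $S=\bC[H]$.

\subsection{}\label{S:trisetup}
We set $t=X_0/X_\infty$, so that $t-1=X_1/X_\infty$. Let $M$ be the
lattice of integer vectors $\lambda=(\lambda_{z,j})$ with
$\lambda_{0,1}=\lambda_{1,1}=0$, and let
$e^\lambda=\prod x_{z,j}^{\lambda_{z,j}}$. Inverting all the variables
turns $S$ into
\[
\bigoplus_{\lambda\in M}\bC[C]e^\lambda,\qquad
C=\bP^1\setminus\{0,1,\infty\}.
\]
The variables are homogeneous, so $S$ is graded by $M$. They are prime
elements of $S$, because a sum or difference of two squarefree
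monomials in disjoint variables is irreducible. By Nagata's criterion
$S$ is factorial, and in particular normal.

The divisors over $z\in\{0,1,\infty\}$ are the $p_z$ divisors
$D=\{x_{z,j}=0\}$, and $n_D(\lambda)=\lambda_{z,j}$. There are no
horizontal divisors. We have $\deg x_{z,j}=1/p_z>0$. Thus $H$
satisfies the assumptions of Section \ref{S:setup}, and
\[
\chi(H)=\frac1{p_0}+\frac1{p_1}+\frac1{p_\infty}-1.
\]

We first treat the case $\chi>0$. We need a special case of the
description of the semi-invariants of Euclidean quivers.

\begin{thm}[\cite{SW}]\label{T:SW}
Consider a quiver of type $\widetilde D_{k+2}$ with $k\ge2$,
$\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, and let
$\delta$ be its minimal positive imaginary root. The algebra of
$\prod_i\SL_{\delta_i}$-invariant polynomials on its space of
representations of dimension $\delta$ is isomorphic to the coordinate
ring of $H(2,2,k)$, $H(2,3,3)$, $H(2,3,4)$ or $H(2,3,5)$ respectively.
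\end{thm}

\begin{prop}\label{P:summand}
Let $Y=\Spec R$ be as in Section \ref{S:setup} and suppose
$\chi(Y)>0$. Then $R$ is a direct summand of a polynomial ring.
\end{prop}

\begin{proof}
There are at most three points $z$ with $p_z>1$. After a change of the
coordinate $t$, they lie in $\{0,1,\infty\}$. We form $S$ using the
numbers $p_0,p_1,p_\infty$ of $Y$. If one of them is $1$, then $S$ is
a polynomial ring. Otherwise the triple is one of those in Theorem
\ref{T:SW} up to order, so $S$ is the ring of invariants of a
reductive group acting linearly. In both cases $S$ is a direct summand
of a polynomial ring. So is the ring $S'$ obtained from $S$ by
adjoining a variable $x_D$ for each horizontal divisor $D$ of $Y$. We
give each new variable its own independent weight.

We now embed $R$ in $S'$ as in \cite{HS}. Multiplying $e^\lambda$ by
the factors $(t-z)^{-n_D(\lambda)}$, we may assume that $n_D=0$
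whenever $D|z$ and $z\notin\{0,1,\infty\}$. We label the variables
$x_{z,j}$ by the divisors $D|z$ of $Y$ and define
\[
fe^\lambda\longmapsto f(X_0/X_\infty)\prod_Dx_D^{n_D(\lambda)}.
\]
This map is multiplicative. By \eqref{eq:ord}, applied to $Y$ and to
$H$, it sends $R_\lambda$ bijectively onto a weight space
$S'_{\iota(\lambda)}$, where $\iota$ is a homomorphism of lattices.

Suppose $\iota(\lambda)=0$. Then $\prod x_D^{n_D(\lambda)}=t^a(t-1)^b$
for some integers $a$ and $b$. The function $t^{-a}(t-1)^{-b}e^\lambda$
has no zeros or poles on $Y$, so it is constant and $\lambda=0$. Hence
$R$ is the sum of the weight spaces of $S'$ over a subgroup. The sum
of the remaining weight spaces is a complementary $R$-submodule.
\end{proof}

Next we treat the case $\chi=0$. Then every $p_z$ is at least $2$. For
$k\ge0$, let $\mu_k\in M$ be the weight of
$X_\infty(x_{\infty,1}/x_{\infty,2})^k$. These weights are distinct
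and have degree $1$.

\begin{prop}\label{P:weights}
Suppose $\chi(H)=0$.
\begin{enumerate}[(i)]
\item Every nonzero weight of $\cD(S)$ has positive degree.
\item For every $k\ge0$ there is a nonzero $Q_k\in\cD(S)$ of weight
$\mu_k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Proposition \ref{P:bound} it suffices to consider a nonzero
operator $Q$ of weight $\mu$ with $\deg\mu=0$. We use the notation in
the proof of that proposition. Equality holds throughout
\eqref{eq:chain}, and hence throughout \eqref{eq:count}. Thus
\[
\kappa_0+\kappa_1+\kappa_\infty=-\nu,\qquad d_D\ge0,\qquad
\sum_{D|z}d_D=\nu\quad(z=0,1,\infty).
\]
Suppose $\nu>0$. For $k<\kappa_z$, Lemma \ref{L:local} gives more than
$\nu$ distinct linear factors of $P_{z,k}$, so $P_{z,k}=0$. Let
$\lambda\in M_\bC$ be general. Then $P(\lambda)$ has at worst regular
singularities at $0$, $1$ and $\infty$. Its symbol is regular on $C$,
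and the orders of the symbol at these three points add up to $2\nu$.
Hence the symbol has no zero on $C$, and there are no other singular
points. The exponents at $z$ are the roots of $P_{z,\kappa_z}$, namely
\[
j-n_D(\lambda)\qquad(D|z,\ 0\le j<d_D).
\]
By the Fuchs relation, the $3\nu$ exponents of such an equation add up
to $\nu(\nu-1)/2$. This is independent of $\lambda$, so
$\sum_Dd_Dn_D=0$, where $D$ runs over the divisors over $0$, $1$ and
$\infty$. Evaluating at the weight $\mu_0$ of $X_\infty$ gives
$\nu=\sum_{D|\infty}d_D=0$, a contradiction.

Therefore $\nu=0$ and all $d_D$ vanish. Now
$t^{\kappa_0}(t-1)^{\kappa_1}e^\mu$ is a unit of $S$, so $\mu=0$.

(ii) Let $\nu$ be a large multiple of $p_0p_1p_\infty$. We set
\[
\kappa_0=-\nu/p_0,\qquad\kappa_1=-\nu/p_1,\qquad
\kappa_\infty=-\nu/p_\infty-1,
\]
so that $\kappa_0+\kappa_1+\kappa_\infty=-\nu-1$. Let $K=\bC(M_\bC)$
and consider the operators
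\[
P=t^{\kappa_0}(t-1)^{\kappa_1}\sum_{i=0}^\nu
b_i(t)\,t^i(t-1)^i\partial_t^i,\qquad
b_i\in K[t],\quad\deg_tb_i\le\nu+1-i.
\]
They form a $K$-vector space of dimension $(\nu+1)(\nu+4)/2$, and they
satisfy $P_{z,l}=0$ for $l<\kappa_z$ and $z=0,1,\infty$.

We set $d_D=-\kappa_z-n_D(\mu_k)$ for $D|z$. Then $d_D=\nu/p_z$,
except that two of the divisors over $\infty$ have
$d_D=\nu/p_\infty\pm k$. All $d_D$ are positive since $\nu$ is large.
The condition in Lemma \ref{L:local}(ii) at $D$ says that
$P_{z,\kappa_z+i}$ vanishes at $d_D-i$ given values of $\theta$, for
$0\le i<d_D$. These are $d_D(d_D+1)/2$ linear equations over $K$.
Since $\chi(H)=0$, the total number of equations is
\[
\frac12\sum_D(d_D^2+d_D)=\frac12(\nu^2+2k^2+3\nu).
\]
So the space of solutions has dimension at least $\nu+2-k^2>0$. We
take a nonzero solution and clear its denominators in $\lambda$. By
Lemma \ref{L:local}, the operator \eqref{eq:Q} with $\mu=\mu_k$ maps
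$S$ into $S$. This proves (ii).
\end{proof}

We draw the consequences in the same way as for the cubic cone in
\cite{BGG}, with weights in place of dimensions.

\begin{prop}\label{P:bad}
Suppose $\chi(H)=0$. Let $X$ be an irreducible variety with an open
subset $W\times H$, where $W$ is smooth and affine. Then (i) to (iii)
of Theorem \ref{TB} hold at every point $x\in W\times\{0\}$.
\end{prop}

\begin{proof}
We grade $A=\bC[W]\otimes S$ by placing $\bC[W]$ in weight zero. Then
$\cD(A)=\cD(\bC[W])\otimes\cD(S)$ has the same weights as $\cD(S)$.
Let $\Sigma=\{a\in A: a(x)\ne0\}$, so that $\cO=\Sigma^{-1}A$. Every
$a\in\Sigma$ has a nonzero component $a_0$ of weight zero.

For $c>0$, let $A_{\ge c}$ be the span of the homogeneous elements of
degree at least $c$. It is stable under $\cD(A)$ by Proposition
\ref{P:bound}, so the ideal $J_c=\cO A_{\ge c}$ is stable under
$\cD(\cO)$. A nonzero homogeneous $h\in A$ of degree less than $c$
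does not lie in $J_c$, because $ah$ has the nonzero component $a_0h$
for each $a\in\Sigma$. In particular $J_1$ is a nonzero proper ideal,
which proves (i). For $f=X_\infty$ and any integer $s\ge0$ we have
$f^{s+1}\in J_{s+1}$ and $f^s\notin J_{s+1}$. A Bernstein--Sato
equation would force $b(s)=0$ for all these $s$. This proves (ii).

Suppose $\cD(\bC[V])$ is left Noetherian. Then so is its localization
$\cD(\cO)$. Hence $aQ_k\in\sum_{j<k}\cD(A)Q_j$ for some $k$ and some
$a\in\Sigma$. Taking components of weight $\mu_k$, we get
\[
0\ne a_0Q_k\in\sum_{j<k}\cD(A)_{\mu_k-\mu_j}Q_j.
\]
The right hand side is zero by Proposition \ref{P:weights}(i), a
contradiction. The argument for right ideals is the same.

Finally suppose $\cD(\bC[V])$ is finitely generated. Then for some $d$
the algebra $\cD(\cO)$ is generated by its operators of order at most
$d$. Let $\cD'$ be the subalgebra of $\cD(A)$ generated by the
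operators of order at most $d$. It has finitely many homogeneous
generators, each of weight zero or of positive degree. Therefore it
has only finitely many weights of degree $1$. On the other hand,
$\cD'$ contains $A$ and commutation with an element of $A$ is locally
nilpotent on it, so $\Sigma$ is an Ore set in $\cD'$. The ring
$\Sigma^{-1}\cD'$ contains the generators of $\cD(\cO)$ and is equal
to it. Thus for each $k$ there is an $a\in\Sigma$ with $aQ_k\in\cD'$,
and then $a_0Q_k\in\cD'$. So every $\mu_k$ is a weight of $\cD'$. This
contradiction completes the proof.
\end{proof}

\section{Singularities of Schubert varieties}\label{S:schubert}

In this section we prove Theorems \ref{TA}, \ref{TB} and \ref{TC}.

\subsection{}\label{S:Omega}
Let $p,q\ge2$. We set $N=p+q-2$ and $h=p-1$, so that $1\le h<N$ and
$n=2N+1$. We index the rows and columns of a matrix in $\GL_n$ by the
symbols $l_1,\dots,l_N,m,r_1,\dots,r_N$, and we order the symbols in
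two ways:
\begin{align*}
<_1:&\quad l_1<\dots<l_N<m<r_1<\dots<r_N,\\
<_2:&\quad l_1<r_1<\dots<l_h<r_h<m<l_{h+1}<r_{h+1}<\dots<l_N<r_N.
\end{align*}
Let $U_i$ be the group of upper unitriangular matrices and $B_i^-$ the
group of lower triangular matrices with respect to $<_i$. Let
$\Omega$ be the set of $g\in\GL_n$ such that for $1\le i<N$,
\begin{align}
g_{ab}&=0\quad\text{if } a\le_1l_i\text{ and } b>_2l_{i+1},
\label{eq:I}\\
(g^{-1})_{ab}&=0\quad\text{if } a\le_2l_i\text{ and } b\ge_1r_{i+1}.
\label{eq:II}
\end{align}
In \eqref{eq:I} the rows form an initial segment for $<_1$ and the
columns form a final segment for $<_2$. In \eqref{eq:II} the roles of
the two orders are exchanged. Hence $B_1^-\Omega B_2^-=\Omega$.

\begin{lemma}\label{L:eq}
The variety $Z=\Omega\cap U_1\cap U_2$ is isomorphic to the variety
with coordinates $x,y,c_1,\dots,c_N$ and $\alpha_i,\beta_i$
$(1\le i<N)$ defined by
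\begin{equation}\label{eq:Z}
c_i\beta_i-\alpha_ic_{i+1}=
\begin{cases}xy&\text{if } i=h,\\0&\text{if } i\ne h.\end{cases}
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{A:eq}.

\begin{proof}[Proof of Theorem \ref{TA}]
Let $Z'$ be the open subset of $Z$ where $\alpha_i\ne0$ for $i<h$ and
$\beta_i\ne0$ for $i>h$. On $Z'$ the equations with $i\ne h$ express
$c_2,\dots,c_{N-1}$ in terms of the other coordinates. The remaining
equation becomes
\[
xy=c_1\beta_h\prod_{i<h}\frac{\beta_i}{\alpha_i}
-c_N\alpha_h\prod_{i>h}\frac{\alpha_i}{\beta_i}.
\]
We take the quotients as new coordinates in place of their numerators.
The two monomials on the right have $h+1=p$ and $N-h+1=q$ factors.
Therefore
\[
Z'\cong(\bC^\times)^{N-2}\times H(p,2,q).
\]

The group $U_2$ embeds as an open subset of the flag variety
$\GL_n/B_2^-$, and multiplication gives an isomorphism
$(U_2\cap B_1^-)\times(U_2\cap U_1)\to U_2$. It follows that
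$(U_2\cap B_1^-)\times Z'$ is an irreducible open subset of
$\Omega/B_2^-$. Its closure is an irreducible component of
$\Omega/B_2^-$, so it is stable under the Borel subgroup $B_1^-$. A
closed irreducible $B_1^-$-stable subset is a Schubert variety. This
proves the first assertion, with
$W=(U_2\cap B_1^-)\times(\bC^\times)^{N-2}$. The permutation is
computed in Appendix \ref{A:perm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
We have $\chi(H(4,2,4))=0$, so the assertions about $X_w$ follow from
Theorem \ref{TA} and Proposition \ref{P:bad}. The open subset
$W\times H$ lies in a big cell, over which $\GL_n\to\GL_n/B$ is
trivial. Hence the matrix Schubert variety has an open subset
$B\times W\times H$, and Proposition \ref{P:bad} applies to it too.
\end{proof}

\subsection{Proof of Theorem \ref{TC}}\label{S:proofC}
Let $Y=Y_{v,w}$ and $R=\bC[Y]$. We replace $T$ by the quotient which
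acts effectively. The algebra $R$ is generated by eigenfunctions whose
weights are roots $\varepsilon_a-\varepsilon_b\in\bZ^n$, all of the
same sign. This gives assumption (a) of Section \ref{S:setup}, and (b)
was noted before the theorem.

We check (c). Suppose $\tau_z$ vanishes to order $d\ge1$ along a prime
divisor $D$. Let $M_D$ be the sublattice of $M$ generated by the
weights of $\bC[D]$. For $\lambda\in M$, the function
$\tau_z^{-n_D(\lambda)}e^{d\lambda}$ restricts to a nonzero rational
eigenfunction on $D$. Hence $dM\subset M_D$. Now $M_D$ is generated by
roots, and a sublattice generated by roots of type $A$ is saturated in
$\bZ^n$. Thus $M_D=M$. So for each $\lambda$ some $fe^\lambda$ has
order zero along $D$, and $d$ divides $n_D(\lambda)$. Then $d$ divides
the order of every eigenfunction. Since eigenfunctions generate the
ideal of $D$, we get $d=1$.

Statement (iii) says that $\chi(Y)>0$, and it implies (ii) by
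Proposition \ref{P:summand}. The local ring of $X_w$ at $v$ is a
localization of $R\otimes\bC[\bA^{\ell(v)}]$, so (ii) implies (i) by
Section \ref{S:facts}. Suppose (iii) fails. The ideal $R_+$ of
Corollary \ref{C:ideal} vanishes at the fixed point $v$. It therefore
generates a nonzero proper ideal of the local ring which is stable
under all differential operators, and (i) fails. \qed

\section{Other classical groups}\label{S:other}

We now prove Theorem \ref{TD}. Let $B$ be a Borel subgroup of $G$ and
let $k=\lfloor n/13\rfloor$. The Dynkin diagram of $G$ contains a
subdiagram of type $A_{n-1}$. Hence there is a parabolic subgroup
$P\supset B$ whose Weyl group is $(S_{13})^k$, and $P/B$ is a product
of $k$ flag varieties of $\GL_{13}$.

Each element of the Weyl group of $G$ can be written uniquely as
$w=u\cdot(w_1,\dots,w_k)$, where $w_i\in S_{13}$ and $u$ has minimal
length in its coset. The inverse image of $BuP/P$ in $G/B$ is
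isomorphic to $\bA^{\ell(u)}\times P/B$. Under this isomorphism
$BwB/B$ corresponds to the product of $\bA^{\ell(u)}$ and the Bruhat
cell of $(w_1,\dots,w_k)$. Since $BuP/P$ is open in the image of $X_w$
in $G/P$, the variety $X_w$ has an open subset
\[
\bA^{\ell(u)}\times X_{w_1}\times\dots\times X_{w_k}.
\]
Suppose some $w_i$ is the permutation \eqref{eq:w}. We replace the
other factors by their open cells. By Theorem \ref{TA}, Proposition
\ref{P:bad} applies to $X_w$. The proportion of elements $w$ for which
no $w_i$ equals \eqref{eq:w} is $(1-1/13!)^k$. This proves Theorem
\ref{TD}. \qed

\appendix

\section{Matrix computations}

We keep the notation of Section \ref{S:Omega}.

\subsection{}\label{A:eq}
{\it Proof of Lemma \ref{L:eq}.} We use the order $<_1$ and blocks of
sizes $N,1,N$. An element of $U_1\cap U_2$ and its inverse have the
form
\[
g=\begin{pmatrix}A&\xi&C\\0&1&\eta F^{-1}\\0&0&F^{-1}\end{pmatrix},
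\qquad
g^{-1}=\begin{pmatrix}A^{-1}&-A^{-1}\xi&-C'\\0&1&-\eta\\0&0&F
\end{pmatrix},
\]
where $C'$ is determined by
\begin{equation}\label{eq:AC}
AC'=CF-\xi\eta.
\end{equation}
Here $A$ and $F$ are arbitrary upper unitriangular matrices, $C$ is an
arbitrary upper triangular matrix, and the column $\xi$ and the row
$\eta$ are subject only to $\xi_i=0$ for $i>h$ and $\eta_j=0$ for
$j\le h$. The matrix $C'$ is then upper triangular.

Condition \eqref{eq:I} says that $A$ is bidiagonal, $C$ is diagonal
and $\xi_i=0$ for $i\ne h$. Condition \eqref{eq:II} says that $F$ is
bidiagonal, $C'$ is diagonal and $\eta_j=0$ for $j\ne h+1$. We set
\[
\alpha_i=A_{i,i+1},\quad\beta_i=F_{i,i+1},\quad c_i=C_{ii},\quad
x=\xi_h,\quad y=\eta_{h+1}.
\]
For matrices of these shapes both sides of \eqref{eq:AC} are
bidiagonal. The diagonal entries give $C'=C$, and the entries above
the diagonal give \eqref{eq:Z}. Conversely, a solution of \eqref{eq:Z}
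defines matrices which satisfy \eqref{eq:AC} with $C'=C$, and hence a
point of $Z$. \qed

\subsection{}\label{A:perm}
We compute the permutation in Theorem \ref{TA}. Let $g\in Z'$ have all
its coordinates nonzero. Let $\pi$ be the permutation of the symbols
such that $B_1^-gB_2^-$ contains the matrix with $1$'s in the
positions $(a,\pi(a))$.

Consider the span of the rows of $g$ indexed by an initial segment $I$
for $<_1$. The last nonzero positions of its nonzero vectors, with
respect to $<_2$, form the set $\pi(I)$. Indeed this set depends only
on the double coset. In the same way, if $I$ is a final segment for
$<_1$, then $\pi(I)$ is the set of first nonzero positions in the span
of the columns of $g^{-1}$ indexed by $I$.

The rows $l_1,\dots,l_N$ of $g$ end in the distinct positions
$l_2,\dots,l_N,r_N$. The columns $r_1,\dots,r_N$ of $g^{-1}$ begin in
the distinct positions $l_1,r_1,\dots,r_{N-1}$. Hence
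\[
\pi(l_i)=l_{i+1},\quad\pi(r_{i+1})=r_i\quad(1\le i<N),\qquad
\pi(l_N)=r_N,\quad\pi(r_1)=l_1,\quad\pi(m)=m.
\]
We number the rows from $1$ to $n$ in decreasing order for $<_1$, and
the columns in decreasing order for $<_2$. Then $B_1^-gB_2^-$ becomes
$BwB$, where $w$ sends the number of the column $\pi(a)$ to the number
of the row $a$. For $N=6$ and $h=3$ this is the permutation
\eqref{eq:w}.

\end{document}
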